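\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Run}{R_{\mathrm{un}}}

\title[Chains of cyclotomic Sergeev algebras]{Supercenters and supercentralizers in chains of cyclotomic Sergeev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the supercenter of every cyclotomic Sergeev algebra of even level over every field of characteristic different from $2$. It can be larger than the algebra of symmetric polynomials in the squares of the Jucys--Murphy elements, even in its even part. We then determine exactly which cyclotomic chains satisfy the theorem of Vershik and Sergeev on supercentralizers, and at which step the others first violate it.
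\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the two algebras on which the inductive approach to projective representations of the symmetric groups rests: the supercenter of a term of a chain, and the supercentralizer of one term in the next. We study them for the chains $H_0\subset H_1\subset\cdots$ of cyclotomic Sergeev algebras, in all levels and in all characteristics other than $2$.

Vershik and Sergeev \cite[\S6]{VS} treated the complex spin group algebras $\mathfrak A_n$. They found a basis of the supercenter and proved that the supercentralizer of $\mathfrak A_{n-1}$ in $\mathfrak A_n$ is generated by the supercenter of $\mathfrak A_{n-1}$ and one Jucys--Murphy element. It follows that the Gelfand--Tsetlin superalgebra is generated by the Jucys--Murphy elements, and their description of the spectrum starts from this fact. After tensoring with a Clifford algebra, their chain becomes the cyclotomic chain of level one. A general cyclotomic chain \cite{N,BK} depends on an even or odd polynomial $g$, whose degree is called the level.

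Without the grading, the center consists of the symmetric polynomials in the Jucys--Murphy elements. This was proved by Brundan \cite{Br} for degenerate cyclotomic Hecke algebras, and recently by Hu, Mathas, Shi and Webster \cite{HMSW} for nondegenerate ones. Ruff \cite{Ru} proved that in odd level the even center of $H_n$ is the algebra $J_n$ of symmetric polynomials in the squares of these elements, and left the even level undecided. Li and Shi \cite{LS} obtained an upper bound in even level, and recorded as an open problem the determination of a basis, or even of the dimension, of the even center.

We solve this problem, and the answer differs from the classical one. Let $g(x)=G(x^2)$ have degree $2m$, and let $r_1<r_2<\cdots$ be the positive integers $r$ for which $G(r(r-1))=0$ in the ground field. We show (Theorem~\ref{center}) that the supercenters $Z_n$ of the algebras $H_n$ satisfy
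$$
\sum_{n\ge0}\dim Z_n\,z^n=\prod_{j\ge1}\frac1{(1-z^j)^m}\ \sum_{k\ge0}z^{kr_1+k(k-1)/2}.
$$
The $k$th term has the parity of $k$, and only $k=0$ occurs if $r_1$ does not exist. In particular, the even center equals $J_n$ if and only if $n\le 2r_1$. The supercentralizers are governed by the next number. The Vershik--Sergeev theorem holds for all $n$ in odd level. In even level it holds for $n\le r_2$ and fails for $n=r_2+1$ (Theorem~\ref{centralizer}).

We work with the dual of the supercenter, the space of classes modulo supercommutators, and the basis of $Z_n$ that we obtain is dual to an explicit set of monomials. The multiplication of such classes and its connection with the Virasoro algebra are known from the theory of traces of Heisenberg categories \cite{CLLS,OR}. What is new here is the role of the odd classes of cycles and of the quadratic relation they satisfy. We do not describe the multiplication in $Z_n$, and we do not decide for which individual $n>r_2+1$ the generation theorem fails.

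The paper is arranged as follows. The second section fixes the notation and lists the results that we quote. In the third section we find the relations between classes of cycles. The fourth section compares consecutive supercentralizers and computes the dimension of $J_n$. The fifth section describes the supercenter. In the last section this description is applied to supercentralizers and Gelfand--Tsetlin superalgebras.

\section{Main definitions}

We denote by $\kk$ a field of characteristic $\ne2$ and by $R$ an integral domain containing $\frac12$. The parity of $y$ is $|y|$, and $[y,y']$ is the supercommutator. Tensor products and supercentralizers are understood in the graded sense, as in \cite{VS}. We set $\Tr A=A/[A,A]$ and write $\cl y$ for the class of $y$. The formation of $\Tr A$ commutes with base change. Hence, for $A$ finite over $R$, its dimension at any specialization of $R$ is at least its dimension over the fraction field. We call this \emph{semicontinuity}.

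\begin{definition}
The affine Sergeev algebra $\cH_n$ is generated by the group $S_n=\langle s_1,\dots,s_{n-1}\rangle$, commuting even elements $x_1,\dots,x_n$, and anticommuting odd elements $c_1,\dots,c_n$, with the relations
\begin{gather*}
c_i^2=1,\qquad \sigma c_i=c_{\sigma(i)}\sigma\quad(\sigma\in S_n),\qquad c_ix_j=(-1)^{\delta_{ij}}x_jc_i,\\
s_ix_i=x_{i+1}s_i-1-c_ic_{i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\end{gather*}
Let $g$ be a monic even or odd polynomial of degree $d\ge1$. The cyclotomic Sergeev algebra of level $d$ is $H_n=H_n^g=\cH_n/(g(x_1))$.
\end{definition}

We put $X_i=x_i^2$ and $F=\cH_1=\langle x,c\rangle$. For $f\in F$, let $f_{(i)}$ be its copy in position $i$, and let $F_i$ be the algebra of all such copies. The supercenter of $H_n$ is $Z_n$, and the supercentralizer of $H_{n-1}$ in $H_n$ is $C_n$. The symmetric polynomials in $X_1,\dots,X_n$ are central in $\cH_n$; their image is $J_n\subset Z_n$. We write $\Run$ for the polynomial ring over $\mathbb Z[\frac12]$ in the free coefficients of $g$, and $p_m(n)$ for the coefficient of $z^n$ in $\prod_j(1-z^j)^{-m}$.

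\begin{definition}
Put $q_r=r(r-1)$. If $g(x)=G(x^2)$, a resonance of $g$ is a positive integer $r$ with $G(q_r)=0$. The first two resonances are denoted by $r_1<r_2$, a missing one being set equal to $\infty$.
\end{definition}

Let $\cS_n\subset\cH_n$ be generated by $S_n$ and the $c_i$, and let
$$\ell_i=\sum_{k<i}(1+c_kc_i)(k\,i).$$
The defining relations give
\begin{equation}\label{JM}
x_i=\sigma x_1\sigma^{-1}+\ell_i\qquad\text{whenever }\sigma(1)=i .
\end{equation}
For $g=x$ we have $H_n=\cS_n$ and $x_i=\ell_i$. Over $\mathbb C$ this is the tensor product of $\mathfrak A_n$ with a Clifford algebra. It is semisimple, and its simple modules are indexed by the strict partitions of $n$. If $e$ is the symmetrizer of $S_n$, the one-row module $\cS_ne$ is of type $Q$, and $\ell_i^2$ acts on it as $q_i$ \cite{VS,K}.

We quote the following facts. For 1)--3) see \cite[Chapters 14, 15]{K}; assertion 4) is from \cite[\S3]{LS}, and 5) is from \cite{Ru}.

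\begin{proposition}\label{known}
{\rm1)} The elements $x^\alpha c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}\sigma$, with $\epsilon_i\in\{0,1\}$ and $\sigma\in S_n$, form a basis of $\cH_n$. Those with all $\alpha_i<d$ form a basis of $H_n$.

{\rm2)} There is a decomposition into $H_n$-bimodules
$$
H_{n+1}=\bigoplus_{a<d,\ \epsilon=0,1}x_{n+1}^ac_{n+1}^\epsilon H_n\ \oplus\ H_ns_nH_n,
$$
and $H_ns_nH_n\cong H_n\otimes_{H_{n-1}}H_n$.

{\rm3)} Let $\E:H_{n+1}\to H_n$ take the coefficient of $x_{n+1}^{d-1}$. This bimodule map defines a Frobenius extension. Thus a homogeneous basis $\{\beta\}$ of the right $H_{n-1}$-module $H_n$ has a dual basis with $y=\sum\beta\,\E(\beta^\vee y)$, and $\sum\beta\otimes\beta^\vee$ commutes with $H_n$ and is independent of the basis.

{\rm4)} We have $\E(s_nys_n)=\E(y)$ for $y\in H_n$. The even form $\tau=\E\circ\dots\circ\E$ on $H_n$ is nondegenerate, and $\tau(yy')=(-1)^{(d-1)|y||y'|}\tau(y'y)$.

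{\rm5)} If $d$ is odd, the even part of $Z_n$ is $J_n$.
\end{proposition}

For odd $d$, assertion 4) shows that $\tau(zy)=0$ for every odd $z\in Z_n$ and every $y$. So $Z_n=J_n$ in this case. For even $d$, over a field, $\tau$ gives
\begin{equation}\label{dual}
Z_n=(\Tr H_n)^*,\qquad C_n=N_n^*,\quad\text{where }N_n=H_n/[H_{n-1},H_n].
\end{equation}

\section{The algebra of cycles}

The embeddings $\cH_a\otimes\cH_b\subset\cH_{a+b}$ make $T=\bigoplus_n\Tr\cH_n$ an associative superalgebra, with $\cl y\cl{y'}=\cl{y\otimes y'}$. We call $n$ the \emph{weight}; the word \emph{degree} refers to the filtration by degree in the $x_i$. Conjugation by permutations shows that $\gr T$ is supercommutative. The classes $\cl{g(x_1)y}$ span a right ideal $I(g)$, and
$$M(g):=T/I(g)=\bigoplus_n\Tr H_n^g.$$
Put $w_r=s_1\cdots s_{r-1}$ and, for a polynomial $f$,
$$
A_r(f)=\cl{f(x_1)w_r},\qquad B_r(f)=\cl{f(x_1)c_1w_r},
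$$
$$
\theta_r=B_r(1),\qquad L_r=A_r(x).
$$
With $w=w_r$ and $w^{(j)}=w_j\otimes w_{r-j}$, the defining relations give
\begin{equation}\label{slide}
\begin{aligned}
wx_j&=x_{j+1}w-(1+c_1c_{j+1})w^{(j)}\qquad(j<r),\\
wx_r&=x_1w+\sum_{j<r}(1-c_1c_{j+1})w^{(j)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{span}
Modulo $[1\otimes\cH_{n-1},\cH_n]$, every element of $\cH_n$ of degree $\le D$ is a linear combination of elements $f_{(1)}w_r\otimes y$, $f\in F$, of total degree $\le D$.
\end{lemma}

\begin{proof}
Put $\cH'=1\otimes\cH_{n-1}$. The basis theorem gives $\cH_n=F_1\cH'+\cH's_1\cH'$, compatibly with degrees. Modulo the indicated supercommutators, the second summand may be replaced by $s_1\cH'$. Since $s_1$ commutes with everything in positions $3,\dots,n$, the argument can be repeated in $\cH'$. We arrive at elements $w_rf_{(r)}\otimes y$. By \eqref{slide}, $f$ can be moved to the first position, and the additional terms have the required form with a shorter first cycle.
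\end{proof}

\begin{lemma}\label{rel}
The following relations hold in $T$.

{\rm1)} $A_r(f)=0$ for even $f$, and $B_r(f)=0$ for odd $f$.

{\rm2)} $B_r(xf)=-\sum_{j=1}^{r-1}A_j(f)\theta_{r-j}$.

{\rm3)} $\theta_r\theta_s=-\theta_s\theta_r$.

{\rm4)} $[\theta_s,L_j]=2s\,\theta_{s+j}$.
\end{lemma}

\begin{proof}
For a permutation $\gamma$ we have
\begin{equation}\label{token}
\cl{c_iY\gamma}=(-1)^{|Y|}\cl{Yc_{\gamma(i)}\gamma}.
\end{equation}
If $Y\in F_1$, this carries $c_1$ once around the cycle $w_r$ and gives $\cl{[c_1,Y]w_r}=0$. Taking $Y=f(x_1)c_1$ and $Y=f(x_1)$, we obtain 1).

Let $Y=f(x_1)c_1$. Apply $\cl{x_jYw}=\cl{Ywx_j}$ and \eqref{slide} for $j=1,\dots,r$ in turn. The result is
$$\cl{(x_1Y-Yx_1)w}=-2\sum_{j<r}\cl{Yc_1c_{j+1}w^{(j)}},$$
which is 2). Relation 3) follows by conjugating with a permutation.

Let $\gamma=w_s\otimes w_j$, so that $\theta_sL_j=\cl{c_1x_{s+1}\gamma}$. Use \eqref{JM} with the permutation $\sigma$ that exchanges the two blocks. This gives
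$$
[\theta_s,L_j]=\sum_{i\le s}\cl{(c_1+c_1c_ic_{s+1})\gamma_i},\qquad\gamma_i=(i\ s{+}1)\gamma .
$$
Each $\gamma_i$ is a cycle of length $s+j$, so $\cl{c_k\gamma_i}=\theta_{s+j}$ for all $k$. For $i>1$ this cycle passes through $i,i+1,\dots,s,1$ consecutively. Hence \eqref{token} gives
$$\cl{c_1c_ic_{s+1}\gamma_i}=-\cl{c_1c_{s+1}c_1\gamma_i}=\theta_{s+j}.$$
For $i=1$ the same value is immediate. This proves 4).
\end{proof}

Consequently $\gr T$ is generated by the $\theta_r$ and the $A_r(x^a)$ with $a$ odd. So $T$ is spanned by the ordered monomials in these elements, with the factors $\theta_r$ written first. Put
$$\Theta=\sum_s\theta_sT,\qquad\Theta_{<r}=\sum_{s<r}\theta_sT.$$
Every odd element of weight $r$ lies in $R\theta_r+\Theta_{<r}$.

\begin{lemma}\label{phi}
There is an odd linear form $\phi_r$ on $\Tr\cH_r$, defined over $\mathbb Z[\frac12]$, that vanishes on $\Theta_{<r}$ and satisfies
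$$
\phi_r(\theta_r)=1,\qquad \phi_r\cl{X_iy}=q_{r+1-i}\,\phi_r\cl y,\qquad\phi_r\cl{x_ry}=0.
$$
Hence $\cl{f(X_1,\dots,X_r)c_1w_r}\equiv f(q_r,\dots,q_1)\theta_r$ modulo $\Theta_{<r}$. In particular, for $g=G(x^2)$,
\begin{equation}\label{res}
G(q_r)\theta_r\in I(g)+\Theta_{<r}.
\end{equation}
\end{lemma}

\begin{proof}
The complex one-row module is of type $Q$, so it has a nonzero odd trace $\phi^0$. On this module $x_1=0$ and $X_i=q_i$. If $s<r$ and $y$ has weight $r-s$, then by Lemma~\ref{rel}
$$q_{r-s+1}\,\phi^0(y\theta_s)=\phi^0(yB_s(x^2))=-\sum_j\phi^0(yL_j\theta_{s-j}).$$
By induction on $s$, we get $\phi^0(y\theta_s)=0$.

Now compose $\phi^0$ with the automorphism $x_i\mapsto-x_{r+1-i}$, $c_i\mapsto c_{r+1-i}$, $s_i\mapsto s_{r-i}$. These automorphisms fix each $\theta_s$ and reverse products in $T$ up to sign. We obtain a nonzero odd form vanishing on $\Theta_{<r}$. It is therefore nonzero on $\theta_r$, and after normalization it takes values in $\mathbb Z[\frac12]$ on classes defined over that ring.
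\end{proof}

For symmetric $f$ the congruence of the lemma is an equality. The proof uses the Dirac element; cf.\ \cite{Ch}.

\begin{lemma}\label{eigen}
Over $\mathbb Q$, we have $\cl{f(X_1,\dots,X_r)c_1w_r}=f(q_1,\dots,q_r)\theta_r$ for every symmetric polynomial $f$.
\end{lemma}

\begin{proof}
Multiplication by $\sum_iX_i^j$ induces a derivation $\partial_j$ of $T$. It suffices to prove that $\partial_j\theta_r=(\sum_{i\le r}q_i^j)\theta_r$.

By \eqref{JM}, the odd element $D=\sum c_i(x_i-\ell_i)$ supercommutes with $\cS_r$. Also $(\sum c_ix_i)^2=-\sum X_i$, and likewise $(\sum c_i\ell_i)^2=-\sum\ell_i^2$. So $\sum X_i=\sum\ell_i^2-D^2$. For $y\in\cS_r$ we have $2D^2y=[D,Dy]$, whence $\partial_1\cl y=\cl{\sum\ell_i^2y}$.

Take $y=(c_1+\dots+c_r)e$. By Lemma~\ref{rel}(1), only the cycles of length $r$ contribute to $\cl y$, so $\cl y=\theta_r$. Since $y\in\cS_re$, the case $j=1$ follows.

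Applying $\partial_1^j$ to $[\theta_s,L_1]=2s\theta_{s+1}$, we get $[\theta_s,A_1(x^{2j+1})]=2sq_{s+1}^j\theta_{s+1}$. Now apply $\partial_j$ to the same relation and use induction on $s$, starting from $\partial_j\theta_1=B_1(x^{2j})=0$.
\end{proof}

\section{Consecutive supercentralizers}

Put $\xi_i=(u-x_i)^{-1}$ and $\bar\xi_i=(u+x_i)^{-1}$, expanded in powers of $u^{-1}$. The series $O_n(u)=\E(\xi_{n+1})$ has coefficients in the even part of $Z_n$. Lemmas~\ref{bubble} and~\ref{curl} are the bubble and curl relations of the isomeric Heisenberg category \cite{BS}; we derive them in the form needed here.

\begin{lemma}\label{bubble}
We have $\E(\xi_{n+1}c_{n+1})=0$, $\E(\xi_{n+1}s_n)=O_n\xi_n$, and
$$
O_n^{-1}=g(u)\prod_{i\le n}(1-\xi_i^2-\bar\xi_i^2)=g(u)\prod_{i\le n}\frac{(u^2-X_i)^2-2(u^2+X_i)}{(u^2-X_i)^2}.
$$
\end{lemma}

\begin{proof}
Since $x_{n+1}$ is even and commutes with $H_n$, Proposition~\ref{known}(4) gives $\E(x_{n+1}y)=\E(yx_{n+1})$. So $\E(x_{n+1}^ac_{n+1})$ equals its own negative for $a>0$, and it is zero for $a=0$ by definition. The second formula follows by applying $\E$ to
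$$\xi_{n+1}s_n=s_n\xi_n+\xi_{n+1}(1+c_nc_{n+1})\xi_n.$$
Multiplying this identity by $s_n$, we get
$$\xi_{n+1}=s_n\xi_ns_n+\xi_n\xi_{n+1}s_n+\bar\xi_nc_n\xi_{n+1}s_nc_n.$$
Hence $O_n=O_{n-1}+O_n(\xi_n^2+\bar\xi_n^2)$. Finally, $O_0=1/g(u)$.
\end{proof}

\begin{lemma}\label{kappa}
For $n\ge1$, the map $\kappa(y)=\E(ys_n)$ gives an exact sequence
$$
0\to\bigoplus_{a<d,\ \epsilon=0,1}Z_nx_{n+1}^ac_{n+1}^\epsilon\to C_{n+1}\xrightarrow{\ \kappa\ }C_n\to0 .
$$
It induces an isomorphism $C_{n+1}/Z_nF_{n+1}\cong C_n/Z_nF_n$. Over a field,
\begin{equation}\label{dims}
\dim C_n=2d\sum_{j<n}\dim Z_j,\qquad \dim J_nF_n\ge2d\sum_{j<n}\dim J_j .
\end{equation}
\end{lemma}

\begin{proof}
Use Proposition~\ref{known}(2). In the first summands, the elements supercommuting with $H_n$ form the left term of the sequence. The last summand is identified with the endomorphisms of the right $H_{n-1}$-module $H_n$, by sending $ys_ny'$ to the operator $y''\mapsto y\E(y'y'')$. Its elements supercommuting with $H_n$ become the signed right multiplications by elements of $C_n$, and $\kappa$ becomes evaluation at $1$.

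Next, $\kappa(z\xi_{n+1}c_{n+1}^\epsilon)=zO_n\xi_nc_n^\epsilon$ for $z\in Z_n$, and $O_n=u^{-d}+\cdots$ has coefficients in $J_n$. So $\kappa$ kills the left term, which proves exactness. It also maps $Z_nF_{n+1}$ onto $Z_nF_n$, and $J_nF_{n+1}$ onto $J_nF_n$. Since $J_nF_{n+1}=J_{n+1}F_{n+1}$ and $C_1=F_1=H_1$, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{curl}
Let $P_n(u)$ be the polynomial part of $O_n^{-1}$. For dual bases of $H_n$ over $H_{n-1}$,
\begin{gather*}
\sum\beta s_n\beta^\vee=P_n(x_{n+1}),\qquad\sum\beta\xi_n\beta^\vee=P_n-O_n^{-1},\\
\sum(-1)^{|\beta|}\beta\xi_nc_n\beta^\vee=0 .
\end{gather*}
\end{lemma}

\begin{proof}
Both $\Gamma=\sum\beta s_n\beta^\vee$ and $P=P_n(x_{n+1})$ lie in $C_{n+1}$, and $\kappa$ sends both to $1$. By Lemma~\ref{bubble},
\begin{gather*}
\E(\xi_{n+1}c_{n+1}^\epsilon\Gamma)=O_n\sum(-1)^{\epsilon|\beta|}\beta\xi_nc_n^\epsilon\beta^\vee,\\
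\E(\xi_{n+1}P)=O_nP_n-1,\qquad\E(\xi_{n+1}c_{n+1}P)=0 .
\end{gather*}
These series contain only powers of $u$ below $u^{-d}$. Thus $\Gamma-P$ lies in $\ker\kappa$, and $\E(x_{n+1}^jc_{n+1}^\epsilon(\Gamma-P))=0$ for $j<d$. Looking at the highest power of $x_{n+1}$ in $\Gamma-P$, we conclude that $\Gamma=P$. Comparison of the displayed formulas gives the other two identities.
\end{proof}

From now on, unless stated otherwise, $g=G(x^2)$ and $d=2m$. Put
$$\overline M(g)=T/(I(g)+\Theta).$$
The next lemma is a triangularity argument of the kind used in \cite{Br,Ru}.

\begin{lemma}\label{sym}
Over a field, $\tau$ identifies $J_n$ with $\overline M(g)_n^*$, and $\dim J_n=p_m(n)$.
\end{lemma}

\begin{proof}
Since $A_r(gx^a)\in I(g)$, the module $\overline M(g)_n$ is spanned, over any $R$, by the $p_m(n)$ classes of
$$y_\mu=\bigotimes_ix_1^{d-1-2a_i}w_{j_i}.$$
Here $\mu=\{(j_i,a_i)\}$ runs over the multisets with $j_i\ge1$, $\sum j_i=n$ and $0\le a_i<m$. Over the fraction field of $\Run$ there are no resonances, so $\Theta\subset I(g)$ by \eqref{res}. Hence $\tau(J_n\Theta)=0$ over $\Run$, and therefore over every ring. It remains to find $p_m(n)$ elements of $J_n$ whose pairing with the $y_\mu$ is invertible.

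Let $w=\bigotimes w_{j_i}$. We compute $\tau(x^\alpha w)$ by removing the last position repeatedly. If $n$ is fixed by $w$, this produces the factor $\E(x_n^a)$, where $a=\alpha_n$. Otherwise it produces $\E(x_n^as_{n-1})$. By Lemma~\ref{bubble} both are polynomials in $x_1,\dots,x_{n-1}$, and they can be moved to the left under $\tau$. The first is $\delta_{a,d-1}$ plus terms of degree $<a-d+1$. The second is $x_{n-1}^{a-d}$ plus terms of lower degree, and is zero for $a<d$.

It follows that, for $|\alpha|\le\sum(j_id-1)$, the value $\tau(x^\alpha w)$ is $0$ or $1$. It is $1$ exactly when the exponents in the $i$th cycle sum to $j_id-1$ and the last $l$ of them sum to at least $ld$, for all $i$ and all $l<j_i$.

Let $\nu(\mu)$ be the partition formed by the nonzero numbers $(j_i-1)m+a_i$. Given $n$, it determines $\mu$. Let $m_\nu$ be the monomial symmetric polynomial in $X_1,\dots,X_n$. By the above, $\tau(m_\nu y_\mu)=0$ if $|\nu|<|\nu(\mu)|$, or if the sizes are equal and $\nu$ does not refine $\nu(\mu)$. For $\nu=\nu(\mu)$ the value is $1$, since each part must occupy the last position of its cycle. So the matrix $\tau(m_{\nu(\mu')}y_\mu)$ is unitriangular.
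\end{proof}

\section{The supercenter}

Put $n_0=0$ and $n_k=kr_1+k(k-1)/2$ for $k\ge1$. The main result of this section is the following.

\begin{thm}\label{center}
Let $g$ be a monic even polynomial of degree $d=2m\ge2$ over $\kk$. Fix an order on the elements $A_j(x^a)$. Then $\bigoplus_n\Tr H_n$ has a basis consisting of the ordered monomials
\begin{equation}\label{basis}
\theta_{i_1}\cdots\theta_{i_k}\,A_{j_1}(x^{a_1})\cdots A_{j_l}(x^{a_l}),\qquad k,l\ge0,
\end{equation}
in which $r_1\le i_1<\dots<i_k$, the $a_t$ are odd and less than $d$, and $j_t>k$ whenever $a_t=d-1$. The basis dual to it with respect to $\tau$ is a basis of $\bigoplus_nZ_n$, and
$$
\dim(Z_n)_{\bar0}=\sum_{k\ \mathrm{even}}p_m(n-n_k),\qquad\dim(Z_n)_{\bar1}=\sum_{k\ \mathrm{odd}}p_m(n-n_k).
$$
\end{thm}

The monomials \eqref{basis} with given $k$ have parity $k$, and their generating function by weight is
$$
\frac{z^{n_k}}{\prod_{j\le k}(1-z^j)}\cdot\frac1{\prod_{j>k}(1-z^j)}\cdot\frac1{\prod_j(1-z^j)^{m-1}}=\frac{z^{n_k}}{\prod_j(1-z^j)^m}.
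$$
By \eqref{dual}, it therefore suffices to prove that they span and that
\begin{equation}\label{lower}
\dim M(g)_n\ge\sum_kp_m(n-n_k).
\end{equation}
We do this in four lemmas. The first uses a realization of the dual space by polynomials, as in \cite{FS}.

\begin{lemma}\label{upper}
The monomials \eqref{basis} span $M(g)$.
\end{lemma}

\begin{proof}
In the supercommutative algebra $\gr T/\gr I(g)$, the generators $A_j(x^a)$ with $a>d$ vanish. So do the $\theta_i$ with $i<r_1$, by \eqref{res}. Put $W_j=A_j(x^{d-1})$. By Lemma~\ref{rel}(2), the leading term of $B_r(g)$ is $-\sum_jW_j\theta_{r-j}$. Thus the series $W(z)=\sum_{j\ge1}W_jz^j$ and $\theta(z)=\sum_{i\ge r_1}\theta_iz^i$ satisfy
$$W(z)\theta(z)=0.$$

Consider the supercommutative algebra on the $W_j$ and $\theta_i$ with only these relations. Let $\lambda$ be a nonzero linear form on its component of fixed weight with $k$ factors $\theta$ and $l$ factors $W$. The polynomial
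$$\lambda\bigl(\theta(z_1)\cdots\theta(z_k)W(y_1)\cdots W(y_l)\bigr)$$
is nonzero and divisible by $\prod_j\bigl(y_j\prod_i(y_j-z_i)\bigr)$. So all exponents of its lexicographically leading monomial in $y$ exceed $k$. Hence $\lambda$ cannot vanish on all the monomials in which every $W_j$ has $j>k$. These monomials therefore span the component.
\end{proof}

\begin{lemma}\label{product}
Let the ground field be algebraically closed of characteristic $0$. Let $g'$ and $g''$ be monic even or odd polynomials, such that the roots of $g'$ are algebraic and those of $g''$ are transcendental over $\mathbb Q$. Then
$$\dim M(g'g'')_n\ge\sum_a\dim M(g')_a\,\dim M(g'')_{n-a}.$$
\end{lemma}

\begin{proof}
Nazarov's intertwiner \cite{N}, \cite[\S14.8]{K} exchanges $X_i$ and $X_{i+1}$, and its square is $2(X_i+X_{i+1})-(X_i-X_{i+1})^2$. So every eigenvalue of $X_{i+1}$ is an eigenvalue of $X_i$ or is related to one by the vanishing of this expression. Hence all eigenvalues of the $X_i$ are algebraic for $g'$ and transcendental for $g''$.

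Let $\mathcal B_a=H_a^{g'}\otimes H_{n-a}^{g''}$ and
$$V_a=\cH_n\otimes_{\cH_a\otimes\cH_{n-a}}\mathcal B_a=\bigoplus_\sigma\sigma\mathcal B_a,$$
where $\sigma$ runs over the shortest coset representatives. The summands with $\sigma(1)=1$ form an $x_1$-stable subspace killed by $g'(x_1)$. By \eqref{slide}, the quotient is killed by $g''(x_1)$. So $H_n^{g'g''}$ acts on the free right $\mathcal B_a$-module $V_a$, and the supertrace gives a map
$$\Tr H_n^{g'g''}\to\bigoplus_a\Tr\mathcal B_a.$$

In the filtration of $V_a$ by the length of $\sigma$, the element $X_i$ acts on the layer $\sigma\mathcal B_a$ as $X_{\sigma^{-1}(i)}$. By the separation of eigenvalues, some polynomial $\pi_a$ in the $X_i$ projects $V_a$ onto $\mathcal B_a$ and kills all the other $V_{a'}$. For $y\in\cH_a\otimes\cH_{n-a}$, the image of $\cl{y\pi_a}$ is then $\cl y\in\Tr\mathcal B_a$. So the map is surjective.
\end{proof}

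In the next two lemmas the ground field is $\mathbb Q$. Let $U\subset T$ be the subalgebra generated by the $\theta_s$ and $L_j$.

\begin{lemma}\label{present}
The algebra $U$ has defining relations {\rm3)} and {\rm4)} of Lemma~{\rm\ref{rel}} and
\begin{equation}\label{vir}
[L_i,L_j]=2(i-j)L_{i+j}.
\end{equation}
For $g=x^2-q$ we have $M(g)=U/\sum_r\rho_rU$, where
$$\rho_r=(q_r-q)\theta_r-\sum_{j=1}^{r-1}\theta_{r-j}L_j .$$
\end{lemma}

\begin{proof}
The ordered monomials in the $\theta_s$ span $M(x)$. They form a basis, since $\dim\Tr\cS_n$ is the number of strict partitions of $n$. The difference $\Delta$ of the two sides of \eqref{vir} has degree $\le1$. So $\Delta=y_0+\sum L_ky_k$, where the $y_k$ are polynomials in the $\theta_s$ of weight $\le i+j$. We have $\Delta\in I(x)$, so $y_0=0$. By the Jacobi identity $\Delta$ commutes with every $\theta_s$, so also $\theta_s\Delta\in I(x)$. This means that $\sum_k2s\theta_{s+k}y_k=0$ in $M(x)$. Taking $s>i+j$, we get $y_k=0$ for all $k$.

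The ordered monomials in the $\theta_s$ and $L_j$ span the level three module $M(xg)$. If $q$ is replaced by a transcendental number, Lemmas~\ref{product} and~\ref{sym} show that in each weight the dimension is at least the number of these monomials. By semicontinuity they form a basis for every $q$. This gives the presentation of $U$ and shows that $U\to M(xg)$ is bijective.

By Lemma~\ref{rel}, $B_r(g)=-q\theta_r-\sum L_j\theta_{r-j}=\rho_r$. It remains to show that
$$\cl{g(x_1)y}\in\sum\rho_rU+I(xg)$$
for all $y$. We use induction on the degree of $y$. By Lemma~\ref{span}, we may take $y$ to be a tensor product of elements $x_1^ac_1^\epsilon w_r$. If $a>0$ in the first factor, the class lies in $I(xg)$. If $a\ge3$ in a later factor, starting in position $i$, write $x_i^3$ as $\sigma x_1g(x_1)\sigma^{-1}$ plus terms of lower degree and apply the induction hypothesis. In the remaining cases the class lies in some $\rho_rU$, by Lemma~\ref{rel}(1),(2).
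\end{proof}

\begin{lemma}\label{fock}
Inequality \eqref{lower} holds for $g=x^2-q_{b+1}$, where $b\ge0$ is an integer.
\end{lemma}

\begin{proof}
Here $r_1=b+1$. Consider the exterior algebra over $\mathbb Q[\varepsilon]$ with generators $\eta_i$, $i\in\mathbb Z$. We write operators on the right. Let $\hat\theta_s$ be right multiplication by $\eta_s$, and let $\hat L_j$ be the even derivation $\eta_i\mapsto2(i+\varepsilon)\eta_{i+j}$. These operators satisfy the relations of $U$, except that
$$[\hat\theta_s,\hat L_j]=2(s+\varepsilon)\hat\theta_{s+j}.$$
Fix $N\ge n+b$. Let $\mathcal L$ be the $\mathbb Q[\varepsilon]$-submodule generated from $v=\eta_{b-N+1}\cdots\eta_b$ by these operators. It is free of finite rank in each weight, and $\mathcal L/\varepsilon\mathcal L$ is a cyclic right $U$-module.

We check that the $\rho_r$ kill its generator. For $s\le b$ we have $v\hat\theta_s=0$, which settles the case $r\le b$. For $r>b$,
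$$
\sum_{j=1}^{r-1}v\hat\theta_{r-j}\hat L_j=2\sum_{s=b+1}^{r-1}(s+\varepsilon)\,v\eta_r+\sum_{j<r-b}(v\hat L_j)\eta_{r-j}.
$$
In the last sum, collect the terms in which a given factor $\eta_i$ of $v$ has been moved. They are indexed by the ordered pairs $(i+j,r-j)$ of integers greater than $b$ with sum $i+r$, and they cancel by antisymmetry. The first sum is $(q_r-q_{b+1})v\hat\theta_r$ modulo $\varepsilon\mathcal L$. Hence $v\rho_r=0$ in $\mathcal L/\varepsilon\mathcal L$. By Lemma~\ref{present}, this module is a quotient of $M(g)$.

It remains to bound the rank of $\mathcal L$ in weight $n$. Take the vectors
$$v\hat\theta_{b+1}\cdots\hat\theta_{b+k}\hat L_{\mu_1}\hat L_{\mu_2}\cdots,\qquad\mu\vdash n-n_k .$$
Identify the exterior power of degree $N+k$ with the antisymmetric Laurent polynomials in $N+k$ variables. Up to a nonzero constant, the leading coefficient in $\varepsilon$ of such a vector is a fixed nonzero polynomial times the power sum $p_\mu$. As $N\ge n$, the vectors are linearly independent.
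\end{proof}

\begin{proof}[Proof of Theorem~\ref{center}]
If $r_1=\infty$, then \eqref{lower} follows from Lemma~\ref{sym}. Otherwise $g$ is a specialization of the universal polynomial over the domain $\Run/(G(q_{r_1}))$. By semicontinuity, it suffices to prove \eqref{lower} over the algebraic closure of the fraction field of this domain. There $g=(x^2-q_{r_1})g''$, where $g''$ has transcendental roots (or $g''=1$). The inequality follows from Lemmas~\ref{product}, \ref{fock} and~\ref{sym}. Together with Lemma~\ref{upper}, this proves the theorem.
\end{proof}

\begin{corollary}
In even level, $Z_n=J_n$ if and only if $n<r_1$, and $(Z_n)_{\bar0}=J_n$ if and only if $n\le2r_1$.
\end{corollary}

\begin{example}{\rm
Let $g=x^2$ and $n=3$. Over any $\kk$ the algebra $J_3$ has dimension $3$, while the even center has dimension $4$. The additional basis element of $\Tr H_3$ is $\theta_1\theta_2$. The odd part of $Z_3$ has dimension $2$.}
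\end{example}

\section{Gelfand--Tsetlin superalgebras}

Following \cite{VS}, the Gelfand--Tsetlin superalgebra of $H_n$ is the algebra generated by $C_1,\dots,C_n$. The dimensions of these supercentralizers in even level are now known from \eqref{dims} and Theorem~\ref{center}. We turn to their generators.

\begin{thm}\label{centralizer}
Let $g$ be a monic even or odd polynomial of degree $d\ge1$ over $\kk$.

{\rm1)} Suppose that $d$ is odd, or that $d$ is even and $n\le r_2$. Then $C_n$ is generated by $Z_{n-1}$, $x_n$ and $c_n$, and the Gelfand--Tsetlin superalgebra of $H_n$ is generated by $x_1,\dots,x_n,c_1,\dots,c_n$.

{\rm2)} If $d$ is even and $r_2<\infty$, then for $n=r_2+1$ the supercentralizer $C_n$ is not generated by $Z_{n-1}$, $x_n$ and $c_n$.
\end{thm}

For $g=x$ and $\kk=\mathbb C$, assertion 1) is the theorem of \cite{VS}. The assertion on the Gelfand--Tsetlin superalgebra follows from the one on $C_n$, because $Z_{j}\subset C_{j}$ for all $j$.

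By Lemma~\ref{kappa}, the equality $C_{n+1}=Z_nF_{n+1}$ is equivalent to
\begin{equation}\label{goal}
C_n=Z_nF_n .
\end{equation}
If $Z_j=J_j$ for all $j$, this holds by induction, since $J_{n-1}F_n=J_nF_n$. That covers odd $d$, by Ruff's theorem, and also even $d$ without resonances. So let $d$ be even and $r_1<\infty$. We must prove \eqref{goal} for $n<r_2$ and disprove it for $n=r_2$.

Let $f$ run over the $2d$ monomials $x^ac^\epsilon$ with $a<d$. Using Proposition~\ref{known}(2) repeatedly, as in Lemma~\ref{span}, we see that the map
\begin{equation}\label{Nn}
\bigoplus_{1\le j\le n}\bigoplus_fM(g)_{n-j}\to N_n,\qquad\cl y\mapsto y\otimes f_{(1)}w_j,
\end{equation}
is surjective over any $R$. Over a field it is bijective, by \eqref{dual} and \eqref{dims}. Let $N_n^\theta$ be the span of the images of classes in $\Theta$. Over $\Run$, the quotient $N_n/N_n^\theta$ is spanned by $2d\sum_{j<n}p_m(j)$ elements. This number is also its rank, so the quotient is free.

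\begin{lemma}\label{psi}
Let $h=c_1w_r$. There is an element $\psi\in H_r$, defined over $\Run$, whose class lies in $N_r^\theta$ and which satisfies
\begin{equation}\label{transfer}
r\cl{y\psi}=\sum(-1)^{|\beta||y|}\cl{\beta y\beta^\vee h}
\end{equation}
for every homogeneous $y\in H_n$, $n\ge r$, supercommuting with $H_{r-1}$. Here $\{\beta\}$ is a basis of $H_r$ over $H_{r-1}$.
\end{lemma}

\begin{proof}
Take the basis $h^if_{(r)}$, $0\le i<r$. The element $h^r=\pm c_1\cdots c_r$ preserves $\bigoplus_ff_{(r)}H_{r-1}$. Hence the dual basis has the form $f^\vee h^{-i}$, and
$$\sum\beta^\vee h\beta=r\psi,\qquad\psi=\sum_ff^\vee hf_{(r)} .$$
Since $h$ is odd, moving $\beta$ to the front in $\cl{y\beta^\vee h\beta}$ gives \eqref{transfer}.

If $y\in C_r$, then $\sum(-1)^{|\beta||y|}\beta y\beta^\vee\in Z_r$. Over the fraction field of $\Run$ we have $\cl h=0$, so $\psi$ is orthogonal to $C_r$. Thus its class in $N_r$ is a torsion element, and it lies in $N_r^\theta$.
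\end{proof}

Substitute $X_i=q_i$ in Lemma~\ref{bubble}. We have
$$(u^2-q_i)^2-2(u^2+q_i)=(u^2-q_{i-1})(u^2-q_{i+1}),\qquad q_0=q_1,$$
so the product telescopes:
\begin{equation}\label{tele}
O_r^{-1}\big|_{X_i=q_i}=g(u)\,\frac{u^2-q_{r+1}}{u^2-q_r}.
\end{equation}

\begin{lemma}\label{shift}
Let $r$ be a resonance of $g$, and let $g^+(x)=g(x)(x^2-q_{r+1})/(x^2-q_r)$. Then $\theta_rI(g^+)\subset I(g)+\Theta_{<r}$.
\end{lemma}

\begin{proof}
In \eqref{transfer} take $y=s_r(1\otimes y')$, where $y'\in\cH_{n-r}$. The left side lies in the image of $\Theta_{<r}$, because $\psi\in N_r^\theta$. By Lemma~\ref{curl}, the right side is $\pm\cl{P_r(x_{r+1})(h\otimes y')}$. By Lemma~\ref{phi} and \eqref{tele}, this is congruent to $\pm\theta_r\cl{g^+(x_1)y'}$ modulo $\Theta_{<r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{centralizer}{\rm(1)}]
Put
$$
g_k(x)=g(x)\,\frac{x^2-q_{r_1+k}}{x^2-q_{r_1}}=G_k(x^2),\qquad v_k=\theta_{r_1}\cdots\theta_{r_1+k-1}\in M(g).
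$$
The element $v_k$ has weight $n_k$. By \eqref{res}, Lemma~\ref{shift} and induction on $k$, it is killed by $I(g_k)+\Theta_{<r_1+k}$.

Suppose that $s>r_1+k$ and $n_k+s<r_2$. We claim that $G_k(q_s)\ne0$. Indeed, $G(q_s)\ne0$, so otherwise
$$q_s-q_{r_1+k}=(s-r_1-k)(s+r_1+k-1)$$
would vanish in $\kk$. Then $s-k$ or $s+k$ would be a resonance strictly between $r_1$ and $r_2$, which is impossible.

By \eqref{res} for $g_k$, it follows that in weights less than $r_2$ the module $v_kT/v_{k+1}T$ is a quotient of $\overline M(g_k)$, shifted by $n_k$. The dimensions in Theorem~\ref{center} and Lemma~\ref{sym} force all these quotient maps to be isomorphisms.

For a graded right $T$-module $V$, define
\begin{gather*}
\Phi_V:\bigoplus_{j\ge1}\bigoplus_fV_{n-j}\to\operatorname{Hom}(F,V_n),\\
\Phi_V\bigl((v_{j,f})\bigr)(f')=\sum v_{j,f}\,\cl{f_{(1)}w_jf'_{(j)}}.
\end{gather*}
For $V=M(g)$ the source is $N_n$ by \eqref{Nn}, and the kernel is the annihilator of $Z_nF_n$. So \eqref{goal} means that $\Phi_{M(g)}$ is injective.

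For $V=\overline M(g_k)$, Lemma~\ref{sym} shows in the same way that the rank of $\Phi_V$ is the dimension of the algebra $J_nF_n$ attached to $g_k$. By \eqref{dims}, this is at least $2d\sum_{j<n}p_m(j)$, the dimension of the source. So $\Phi_V$ is injective in every weight. Injectivity is preserved under extensions of modules. The filtration by the $v_kT$ now gives \eqref{goal} for $n<r_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{centralizer}{\rm(2)}]
Put $r=r_2$. Let $R$ be the localization of $\Run/(G(q_{r_1}))$ at the kernel of its map to $\kk$, and let $\mathfrak m$ be its maximal ideal. This is a local domain of characteristic $0$, and $\delta=G(q_r)$ is a nonzero element of $\mathfrak m$. By Theorem~\ref{center}, $\Tr H_r$ has the same dimension over the fraction field and over the residue field. So it is free over $R$.

Apply \eqref{transfer} to $y=\xi_r$ and $y=\xi_rc_r$, and use Lemmas~\ref{curl} and~\ref{eigen}. The polar part of \eqref{tele} is $-2r\delta/(u^2-q_r)$. Since $\Tr H_r$ is torsion free, we may cancel $r$, and we obtain
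\begin{equation}\label{closure}
\cl{\xi_r\psi}=\frac{2\delta}{u^2-q_r}\,\theta_r,\qquad\cl{\xi_rc_r\psi}=0 .
\end{equation}
Over $\kk$ we have $\delta=0$. So $\cl{y\psi}=0$ for all $y\in F_r$, and $\psi$ is orthogonal to $Z_rF_r$.

It remains to show that $\psi\notin\mathfrak mN_r$. The form $\phi_r$ of Lemma~\ref{phi} maps $I(g)$ into $\delta R$. It thus induces a map $\Tr H_r\to R/\delta R$, which lifts to a linear form $\tilde\phi:\Tr H_r\to R$. The value $\tilde\phi(\theta_r)$ is a unit, and $\tilde\phi\cl{x_ry}\in\delta R$ for every $y$. If $\psi$ belonged to $\mathfrak mN_r$, we would get $\tilde\phi\cl{x_r\psi}\in\delta\mathfrak m$. But \eqref{closure} gives $\tilde\phi\cl{x_r\psi}=2\delta\tilde\phi(\theta_r)$, a contradiction.

Hence $\psi$ is nonzero in $N_r=C_r^*$ over $\kk$, and \eqref{goal} fails for $n=r_2$.
\end{proof}

\begin{corollary}
The equality $C_n=Z_{n-1}F_n$ holds for all $n$ if and only if the level is odd or $g$ has at most one resonance. In positive characteristic this means that the level is odd or $g$ has no resonance.
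\end{corollary}

\begin{example}{\rm
For $g=x^2$ the equality holds for all $n$ in characteristic $0$, although $Z_n\ne J_n$ for every $n\ge1$. In characteristic $p$ we have $r_2=p$, and it first fails for $n=p+1$. For $g=x^2(x^2-2)$ it first fails for $n=3$, over every $\kk$.}
\end{example}

\begin{thebibliography}{HMSW}

\bibitem[Br]{Br} Brundan J., Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$, Represent. Theory 12 (2008), 236--259.

\bibitem[BK]{BK} Brundan J., Kleshchev A., Hecke--Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$, Represent. Theory 5 (2001), 317--403.

\bibitem[BS]{BS} Brundan J., Savage A., Isomeric Heisenberg and Kac--Moody categorification I, {\tt arXiv:2511.18587}.

\bibitem[CLLS]{CLLS} Cautis S., Lauda A., Licata A., Sussan J., W-algebras from Heisenberg categories, {\tt arXiv:1501.00589}.

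\bibitem[Ch]{Ch} Chan K.~Y., Dirac cohomology for degenerate affine Hecke--Clifford algebras, Transform. Groups 22 (2017), 125--162.

\bibitem[FS]{FS} Feigin B., Stoyanovsky A., Functional models for representations of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[HMSW]{HMSW} Hu J., Mathas A., Shi L., Webster B., The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties, {\tt arXiv:2610.25101}.

\bibitem[K]{K} Kleshchev A., {\it Linear and Projective Representations of Symmetric Groups}, Cambridge Tracts in Mathematics 163, Cambridge University Press, 2005.

\bibitem[LS]{LS} Li S., Shi L., On the (super)cocenter of cyclotomic Sergeev algebras, {\tt arXiv:2501.18260}.

\bibitem[N]{N} Nazarov M., Young's symmetrizers for projective representations of the symmetric group, Adv. Math. 127 (1997), 190--257.

\bibitem[OR]{OR} O\u{g}uz C.~O., Reeks M., Trace of the twisted Heisenberg category, {\tt arXiv:1702.08108}.

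\bibitem[Ru]{Ru} Ruff O., Centers of cyclotomic Sergeev superalgebras, {\tt arXiv:0811.3991}.

\bibitem[VS]{VS} Vershik A.~M., Sergeev A.~N., A new approach to the representation theory of the symmetric groups. IV. $\mathbb Z_2$-graded groups and algebras, {\tt arXiv:0801.2496}.

\end{thebibliography}
\end{document}
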